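\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Random magnetic fields of mean zero]{Absolutely continuous spectrum and ballistic transport in unidirectionally constant random magnetic fields of mean zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

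\begin{abstract}
A charged particle moves on the plane in a perpendicular random magnetic field which varies along one direction only. Leschke, Warzel and Weichlein proved absolute continuity of the spectrum and ballistic transport for such fields, assuming a non-zero mean. We treat mean zero, where the fibres of the Schr\"odinger operator need not have discrete spectrum and energy bands are not available. If the magnetic flux is approximated at a polynomial rate by a Brownian motion, or by a fractional Brownian motion of any index, then almost surely the spectrum is purely absolutely continuous, every state of finite energy moves ballistically along the invariant direction, and the transverse spreading is slower than logarithmic in time. No regularity or support condition is imposed on the distribution, so Bernoulli fields are included. By a second method we treat Gaussian and Poissonian fields with stationary flux. As a result, the hypothesis on the mean can be deleted for all Gaussian fields with exponentially decaying covariance and all Poissonian fields with compactly supported profile.
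\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random magnetic fields with vanishing average appear in the composite-fermion description of a half-filled Landau level \cite{HLR}. For certain fields which are random in both directions of the plane and have non-zero mean, Anderson localisation has been proved \cite{EH}. A \emph{unidirectionally constant magnetic field} (UMF), that is, a field $b$ depending on the co-ordinate $x_1$ alone, is expected to behave differently. Classically, a particle drifts along the lines of constant field strength, or snakes along the lines where the field changes sign \cite{CFKS,Mul}.

For random UMF's this expectation was confirmed by Leschke, Warzel and Weichlein \cite{LWW}. Their main result, \cite[Thm.~3.9]{LWW}, concerns ergodic fields of non-zero mean whose law has the zero field in its topological support. It states that the spectrum is almost surely $[0,\infty[$ and purely absolutely continuous. They deduce ballistic transport along $x_2$, and they prove dynamical localisation along $x_1$. The non-zero mean is the basis of all this. It makes the flux $a(x_1)=\int_0^{x_1}b$ grow linearly, so the fibre operators have discrete spectrum, and the task is to show that no analytic band function is constant.

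At mean zero the flux is recurrent. The fibres then have infinitely many potential wells and, typically, essential spectrum. It is no longer enough to exclude eigenvalues, because singular continuous spectrum has to be ruled out as well. The results on non-random UMF's in \cite{Iwa,MP,EK,Tus,RR,Mai} concern fluxes which have finite or infinite limits at $\pm\infty$, and do not apply. Ueki \cite{Uek} studied Lifshits tails for Gaussian UMF's of mean zero. We know of no earlier result on the spectral type of such models.

Here we prove pure absolute continuity and ballistic transport at mean zero in two situations. In Theorem~\ref{thm:main} the flux fluctuates like a fractional Brownian motion of any index $\gamma\in\,]0,1[$. The value $\gamma=1/2$ is the usual one for short-range correlations. It covers white noise, Bernoulli fields and randomly placed impurities of both signs. Theorem~\ref{thm:stat} deals with Gaussian and Poissonian fields in which cancellations make the flux stationary. Together they remove the hypothesis on the mean from the Gaussian and Poissonian examples of \cite{LWW} in the short-range case (Corollary~\ref{cor:any}). We do not settle the case of an arbitrary ergodic field of mean zero. Our statements on the motion along $x_1$ are also weaker than the moment bound which \cite{LWW} obtains from the non-zero mean.

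Section~\ref{sec:det} contains a deterministic criterion, which rests on two facts. First, high barriers force any singular part of a spectral measure to be extremely concentrated. Second, a large local maximum of the flux forbids such concentration. Decoupling by barriers goes back to \cite{SS,KMP}. Polynomial approximation followed by a semi-algebraic count is borrowed from quantitative Sard theory \cite{Yom} and from \cite{BG}. Complex wave numbers were used by Thomas \cite{Tho}, and Cartan's estimate by Kr\"uger \cite{Kru}, to prove absolute continuity for periodic and limit-periodic potentials, respectively. Section~\ref{sec:ran} contains the results on random fields and the examples. A property of fractional Brownian paths is proved in the Appendix.

\section{Schr\"odinger operators with non-confining unidirectionally constant magnetic fields}\label{sec:det}

We describe a UMF by its \emph{flux}, a continuous function $a:\R\to\R$. The field $b=a'$ may be a distribution. With the mass set equal to $1/2$, the Hamiltonian is
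\[
H:=P_1^2+(P_2-a(Q_1))^2\quad\text{on } L^2(\R^2),
\]
defined by its quadratic form. After a Fourier transformation in $x_2$, which we suppress, it is the direct integral over $k\in\R$ of
\[
h=h(k):=-\frac{d^2}{dx^2}+v^2,\qquad v(x):=k-a(x),
\]
where $x=x_1$. Lebesgue measure is denoted by $|\cdot|$, and $\jp{x}:=1+|x|$.

\begin{definition}[Barriers and summits]\label{def:BS}
For $L>0$ let
\[
S(L):=\min_\pm\,\max\Big\{|T|\min_T|a| \;:\; T\subseteq\pm[0,L]\text{ a compact interval}\Big\}.
\]
We say that $a$ \emph{has barriers} of exponent $\beta>1$ if $|a(x)|\le C\jp x$ and $S(L)\ge L^\beta$ for all large $L$. We say that $a$ \emph{has summits} if there are $L_n\to\infty$ and $A_n\to\infty$ such that $a\le A_n$ on $[-L_n,L_n]$ and
\begin{equation}\label{eq:summit}
\frac{A_nm_n\log L_n}{S(L_n)}\to0,\qquad m_n:=\big|\{x\in[-L_n,L_n]:a(x)>-A_n\}\big| .
\end{equation}
\end{definition}

\subsection{Barriers, summits and spectral properties}

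\begin{theorem}[Absolute continuity]\label{thm:ac}
If $a$ has barriers and summits, then the spectrum of $H$ is purely absolutely continuous.
\end{theorem}

\begin{remark}
A non-zero constant field has barriers and pure-point spectrum, so the summits cannot be omitted. The proof needs no information on the spectral type of $h(k)$.
\end{remark}

Assume that $a$ has barriers. Fix a compact interval $I$ of wave numbers, an integer $R\ge2$, and a real normalised $\phi\in C_0^\infty(\R)$. Constants $c,C>0$ may depend on these data and on $a$, but not on $k\in I$ or on the large parameter $L$.

Let $T_\pm$ be maximising intervals in the definition of $S(L)$. On them $|a|\ge L^{\beta-1}$. Their lengths and their distances from the origin are at least $cL^{\beta-1}$. Let $\Lambda\subseteq[-L,L]$ be the convex hull of $T_-\cup T_+$, and let $h_\Lambda$ be the Dirichlet restriction of $h$ to $\Lambda$. Choose $\chi=\chi_L\in C_0^\infty(\Lambda)$ which passes from $0$ to $1$, respectively from $1$ to $0$, with a fixed monotone profile on the central unit interval of $T_-$, respectively $T_+$. Put
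\begin{gather*}
\eps=\eps_L:=e^{-S(L)/20},\qquad \Pi:=1_{[0,R]}(h),\qquad \Pi_\Lambda:=1_{[0,R]}(h_\Lambda),\\
G(k,z):=\jp{\phi,(h(k)-z)^{-1}\phi},\qquad G_\Lambda(k,z):=\jp{\phi,(h_\Lambda(k)-z)^{-1}\phi}.
\end{gather*}

\begin{lemma}[Decoupling]\label{lem:dec}
For large $L$ and all $k\in I$:
\begin{enumerate}
\item[(i)] $|G-G_\Lambda|\le\eps/(\im z)^2$ if $\re z\le R$;
\item[(ii)] $\|[h,\chi]\Pi\|\le\eps$, and $X_t:=e^{ith_\Lambda}\chi-\chi e^{ith}$ obeys $\|X_t\Pi\|,\ \|\Pi_\Lambda X_t\|\le|t|\eps$;
\item[(iii)] $\|f(h_\Lambda)\chi-\chi f(h)\|\le C_f\,\eps$ for $f\in C_0^\infty(]-\infty,R[)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $-u''+v^2u=zu$ on $T=T_\pm$ with $\re z\le R$, and set $\kappa:=\frac12\min_T|a|$. Then $y:=|u|^2$ satisfies $y''\ge|u'|^2+\kappa^2y$. The first and the last unit subinterval of $T$ each contain a point where $y\le\int_Ty$. By the maximum principle, $y\le2e^{-\kappa|T|/4}\int_Ty$ on the central interval of length $2$. Testing the differential inequality with a fixed bump function bounds $\int|u'|^2$ over the central unit interval in the same way. Hence
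\begin{equation}\label{eq:agmon}
\|[h,\chi]u\|^2\le Ce^{-S(L)/8}\int_{T_-\cup T_+}|u|^2 .
\end{equation}
For $u=(h-z)^{-1}\phi$ we have $(h_\Lambda-z)\chi u=\phi+[h,\chi]u$, and (i) follows.

Next integrate \eqref{eq:agmon} over the eigenfunction expansion of $\Pi$ or of $\Pi_\Lambda$. Both projections are dominated by $(R+1)(P_1^2+1)^{-1}$, so their traces over $T_\pm$ are at most $CL$. Thus $[h,\chi]\Pi$ and $[h,\chi]\Pi_\Lambda$ have Hilbert--Schmidt norm at most $\eps$. Duhamel's formula gives (ii).

Let $X$ be the difference in (iii). By (ii) and Fourier inversion, $X\Pi$ and $\Pi_\Lambda X$ are $O(\eps)$. Moreover $X=X\Pi+\Pi_\Lambda X(1-\Pi)$.
\end{proof}

By a \emph{monotone piece} we mean a non-negative function which is monotone on some interval and zero outside it.

\begin{lemma}[Sections of semi-algebraic sets]\label{lem:alg}
Let $q(k,E)$ be a real polynomial of degree at most $d$, where $d\ge1$. Outside a finite set, the function $E\mapsto|\{k\in I:q(k,E)>0\}|$ is a sum of at most $Cd^7$ monotone pieces.
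\end{lemma}

\begin{proof}
We may assume $q\ne0$. Let $\tilde q$ be the square-free part of $(k-\min I)(k-\max I)q$. The zeros of its leading coefficient and of its discriminant with respect to $k$ cut the $E$-axis into $O(d^2)$ intervals. On each of them the real roots $k$ are simple and analytic in $E$. Our function is there a sum of $O(d)$ differences $y(E)$ of consecutive roots.

Each such $y$ is annihilated by the resultant $\operatorname{Res}_k(\tilde q(k,E),\tilde q(k+y,E))$, a non-zero polynomial in $(y,E)$ of degree $O(d^2)$. Being analytic, $y$ is annihilated by an irreducible factor $Q$. If $y$ is not constant, then $\partial_EQ\neq0$, and $y'$ vanishes only at common zeros of $Q$ and $\partial_EQ$. By B\'ezout's theorem there are $O(d^4)$ of these.
\end{proof}

Let $\nu$ be the spectral measure of $H$ for the vector $1_I(k)\phi(x)$, so that $\int\nu(dE)(E-z)^{-1}=\int_IG(k,z)\,dk$. Let $\nu_{\rm s}$ be its singular part, and put
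\[
\omega(\delta):=\sup_{0\le E\le R}\nu([E-\delta,E+\delta]).
\]

\begin{proposition}[Singular spectrum is concentrated]\label{prop:sing}
If $a$ has barriers, then
\[
\nu_{\rm s}([0,R-1])\le C\liminf_{\delta\downarrow0}|\log\delta|^{17}\,\omega(\delta).
\]
\end{proposition}

\begin{proof}
Put $\delta_j:=2^{-2^j}$, so that $\delta_{j+1}=\delta_j^2$.

\emph{Step 1: Rational approximation.} Let $j$ be large, $L:=2^j$ and $\eta:=\delta_{j+3}=2^{-8L}$. Since $\beta>1$, we have $\eps_L\le\eta^3$. Write $\Lambda=[x_-,x_+]$, and let $s_\pm$ solve $-s''+v^2s=zs$ with $s_\pm(x_\pm)=0$ and $s_\pm'(x_\pm)=\mp1$. Then $G_\Lambda=F_1/F_0$, where
\[
F_0:=s_-(x_+),\qquad F_1:=\iint\phi(x)\phi(y)s_-(x\wedge y)s_+(x\vee y)\,dx\,dy
\]
are entire in $(k,z)$. On any fixed polydisc, $|v^2-z|\le CL^2$ throughout $\Lambda$. Hence $s_\pm$, $s_\pm'$, $F_0$ and $F_1$ are bounded there by $e^{CL^2}$.

Let $k\in I$ and $z=E+i\eta$ with $E\in[-1,R]$. Green's identity gives $\eta\int_\Lambda|s_-|^2\le|F_0|\,|s_-'(x_+)|$, and a $c/L$-neighbourhood of $x_-$ contributes at least $c'L^{-3}$ to the integral. Therefore $|F_0|\ge e^{-CL^2}$. Replace $F_0$ and $F_1$ by their Taylor polynomials of degree $C'L^2$, with $C'$ large. By Cauchy's estimates and Lemma~\ref{lem:dec}(i), we obtain a real rational function $r(k,E)$ of degree $O(4^j)$, with positive denominator on $I\times[-1,R]$, such that
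\[
\big|r(k,E)-\pi^{-1}\im G(k,E+i\eta)\big|\le\eta\qquad\text{on } I\times[-1,R].
\]

\emph{Step 2: Monotone pieces.} Let $t_{-1}:=0$ and $t_n:=4^{-j}(1+4^{-j})^n$ for $n\ge0$. The function
\[
r_*:=\sum_{n\ge0}(t_n-t_{n-1})1_{\{r>t_n\}}
\]
satisfies $0\le r_+-r_*\le4^{-j}(1+r_+)$. As $r\le1/\eta$, the sum has $O(8^j)$ non-zero terms. By Lemma~\ref{lem:alg}, $\int_Ir_*\,dk$ agrees almost everywhere on $[-1,R]$ with a sum $g_j$ of $N_j\le C2^{17j}$ monotone pieces. If $p_\eta$ is the Poisson kernel, then $\|g_j-\nu*p_\eta\|_{L^1(-1,R)}\le C4^{-j}$.

For $\tau\in\,]0,1[$ let $J:=[\tau-1,\tau+R-1[$. Let $\mathcal D_j$ be the partition of $J$ into half-open cells of length $\delta_j$. The average over $\tau$ of $\sum_{Q\in\mathcal D_{j+2}}|\nu(Q)-\int_Q\nu*p_\eta|$ is at most
\[
2|I|\int p_\eta(s)\min\{1,|s|/\delta_{j+2}\}\,ds\le C(\eta/\delta_{j+2})^{1/2}=C\delta_{j+1}.
\]
By the Borel--Cantelli lemma we can fix $\tau$ such that
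\begin{equation}\label{eq:cells}
\sum_{Q\in\mathcal D_{j+2}}\Big|\nu(Q)-\int_Qg_j\Big|\le C4^{-j}\qquad\text{for all large } j.
\end{equation}

\emph{Step 3: Comparison of scales.} Let $B_j$ be the union of those cells of $\mathcal D_j$ which come closer than $\delta_j$ to an endpoint of a piece of $g_j$. There are at most $8N_j$ such cells. A monotone piece $f$ is bounded by $\|f\|_1/\delta_j$ at distance at least $\delta_j$ from its endpoints, and $\|g_j\|_1\le C$. Hence $g_j\le C/\delta_j$ on $J\setminus B_j$. For the same reason, the oscillations of $g_j$ over the cells of $\mathcal D_{j+1}$ in $J\setminus B_j$ add up to at most $C/\delta_j$. Let $\nu_j$ be the step function equal to $\nu(Q)/\delta_j$ on $Q\in\mathcal D_j$. With \eqref{eq:cells} we obtain
\begin{equation}\label{eq:two}
\nu(B_{j+1}\setminus B_j)+\int_{J\setminus B_j}|\nu_{j+2}-\nu_{j+1}|\le C\big(2^{17j}\delta_j+4^{-j}\big).
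\end{equation}
For large $i$ the function $\Phi:=\nu_{i+1}+\sum_{j\ge i}1_{J\setminus B_j}|\nu_{j+2}-\nu_{j+1}|$ is therefore integrable. It dominates $\nu_{n+2}$ outside $B_i\cup\dots\cup B_n$. For any cell $Q$ and large $n$ this gives
\[
\nu\big(Q\setminus(B_i\cup\dots\cup B_n)\big)\le\int_Q\Phi .
\]
So $\nu$ is absolutely continuous on $J\setminus\bigcup_{j\ge i}B_j$. By \eqref{eq:two},
\[
\nu_{\rm s}(J)\le\nu(B_i)+\sum_{j\ge i}\nu(B_{j+1}\setminus B_j)\le C2^{17i}\omega(\delta_i)+C4^{-i}.
\]
Given a small $\delta$, take the least $i$ with $\delta_i\le\delta$. Then $2^i\le C|\log\delta|$, and the assertion follows.
\end{proof}

\begin{proposition}[Summits prevent concentration]\label{prop:summit}
If $a$ has barriers and summits, then $\liminf_{\delta\downarrow0}|\log\delta|^p\omega(\delta)=0$ for every $p>0$.
\end{proposition}

\begin{proof}
Let $L,A,m$ stand for $L_n,A_n,m_n$ with $n$ large. Then $m\ge1$, and so $A\le S(L)\le CL^2$. Consider the rectangle $\mathcal U:=\{\zeta:-\frac14<\re\zeta<3,\ |\im\zeta|<\frac14\}$. For complex $k\in A\,\mathcal U$ and $|z|\le A^2/4$ put
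\[
v_0:=k-\min\{a,-A\},\qquad W:=v^2-v_0^2 .
\]
On $\Lambda$ we have $\re(v_0^2-z)\ge A^2/4$ and $|W|\le20A^21_{\{a>-A\}}$. Let $K:=P_1^2+A^2/4$ and $h_\Lambda^0:=P_1^2+v_0^2$, both with Dirichlet conditions on $\Lambda$. Then $h^0_\Lambda-z=K^{1/2}(1+Y)K^{1/2}$ with $\re Y\ge0$, so that $\|(1+Y)^{-1}\|\le1$. The determinant
\[
D(k,z):=\det\big(1+W(h_\Lambda^0-z)^{-1}\big)=\det\big(1+(1+Y)^{-1}K^{-1/2}WK^{-1/2}\big)
\]
is analytic, and it vanishes when $z$ is an eigenvalue of $h_\Lambda(k)$. Since $K^{-1}(x,x)\le1/A$, the trace norm of $K^{-1/2}WK^{-1/2}$ is at most $20Am$. At $k=2A$ we have $v\ge A$ on $\Lambda$. There $v$ and $v_0$ may be interchanged, which turns $D$ into $1/D$. Thus
\begin{equation}\label{eq:D}
|D(k,z)|\le e^{20Am},\qquad|D(2A,z)|\ge e^{-20Am}.
\end{equation}

We use Cartan's estimate in the following form. There are $c,C>0$ such that every subharmonic $u\le0$ on $\mathcal U$ with $u(2)\ge-1$ satisfies
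\begin{equation}\label{eq:cartan}
\int_{-1/8}^{1/8}e^{-cu(t)}\,dt\le C.
\end{equation}
To see this, write $-u$ as a non-negative harmonic function plus a Green potential, and fix a compact neighbourhood of $[-\frac18,2]$ in $\mathcal U$. Harnack's inequality bounds the harmonic part and the potential of the mass outside this neighbourhood. The mass inside is bounded because $u(2)\ge-1$. Since the Green function is at most $\log(C/|t-\zeta|)$, Jensen's inequality gives \eqref{eq:cartan} for small $c$.

Fix $E\in[0,R]$, and let $\mathcal K$ be the set of $k\in I$ with $\dist(E,\sigma(h_\Lambda(k)))\le\eps^{1/4}$. The Schwarz lemma in $z$ gives $|D(k,E)|\le\eps^{1/4}e^{20Am}$ on $\mathcal K$. By \eqref{eq:D} we may apply \eqref{eq:cartan} to $u(\zeta):=(\log|D(A\zeta,E)|-20Am)/(40Am)$. This yields
\[
|\mathcal K|\le CA\exp\big(-cS(L)/(Am)\big).
\]
Let $\delta:=\eps^{1/2}$. For $k\in I\setminus\mathcal K$, Lemma~\ref{lem:dec}(i) gives
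\[
\jp{\phi,1_{[E-\delta,E+\delta]}(h(k))\phi}\le2\delta\,|G(k,E+i\delta)|\le2\delta(\eps^{-1/4}+1).
\]
Hence $\omega(\delta)\le CA\exp(-cS(L)/(Am))+C\eps^{1/4}$. By \eqref{eq:summit} this decays faster than any power of $L$, whereas $|\log\delta|\le CL^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Since $R$ is arbitrary, the two propositions give $\nu_{\rm s}=0$. The vectors $1_I(k)\phi(x)$ span a dense subspace.
\end{proof}

\subsection{Barriers and transport properties}

The velocity along $x_2$ is $V:=2(P_2-a(Q_1))$. Its time average
\[
V_t:=\frac1t\int_0^te^{isH}Ve^{-isH}\,ds
\]
obeys $\|V_t\psi\|\le2\|H^{1/2}\psi\|$. We call $H$ \emph{ballistic} if $V_\infty\psi:=\lim_{t\to\infty}V_t\psi$ exists and is non-zero for every non-zero $\psi\in\Dom(H^{1/2})$. If also $\psi\in\Dom(Q_2)$, then $e^{itH}Q_2e^{-itH}\psi=Q_2\psi+tV_t\psi$, as one sees by approximating $Q_2$ with bounded functions \cite{RS}. For ballistic $H$ it follows that
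\[
\lim_{t\to\infty}t^{-1}e^{itH}Q_2e^{-itH}\psi=V_\infty\psi\ne0 .
\]

\begin{theorem}[Transport in the presence of barriers]\label{thm:dyn}
Let $a$ have barriers of exponent $\beta$. Then:
\begin{enumerate}
\item[(i)] $\|1_{\{|x_1|>(\log t)^\vartheta\}}e^{-itH}\psi\|\to0$ as $t\to\infty$, for all $\vartheta>1/\beta$ and $\psi\in L^2(\R^2)$;
\item[(ii)] if the spectrum of $H$ is purely absolutely continuous, then $H$ is ballistic.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{AK,LWW} the asymptotic velocity is read off from the band functions. Here only the operators $h_\Lambda$ have band functions, so we need a rate of convergence which is polynomial in $L$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
For (i) we may assume that $\psi$ has wave numbers in $I$ and energies in $[0,R]$. Lemma~\ref{lem:dec}(ii) gives $\|(1-\chi)e^{-itH}\psi\|\le\|(1-\chi)\psi\|+t\eps_L\|\psi\|$. Take $L=(\log t)^\vartheta$.

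For (ii) we use a standard fact. Let $h_1,h_2$ be self-adjoint, and let $X=1_{Z_1}(h_1)X1_{Z_2}(h_2)$ be bounded, where $\dist(Z_1,Z_2)\ge\delta>0$. Then
\begin{equation}\label{eq:syl}
\|X\|\le C\delta^{-1}\sup_{s\ne0}|s|^{-1}\|e^{ish_1}X-Xe^{ish_2}\| .
\end{equation}
Indeed, $\int\delta g(\delta s)e^{ish_1}Xe^{-ish_2}ds=0$ for any Schwartz function $g$ of integral $1$ whose Fourier transform is supported in $]-1,1[$.

\emph{Step 1: The finite box.} Let $e_1(k)<e_2(k)<\dots$ be the eigenvalues of $h_\Lambda(k)$. They are analytic and satisfy $|e_n'|\le\min\{CL,2\sqrt{e_n}\}$. Only those with $n\le n_0=O(L)$ can lie in $[0,R]$. Let $V_{mn}$ be the matrix of $2v$ in the eigenbasis, and put
\[
\Gamma_n:=\sum_{i\le n<m}\frac{|V_{mi}|^2}{e_m-e_i}\ge0 .
\]
Second-order perturbation theory gives $e_1''+\dots+e_n''=2n-2\Gamma_n$. Integrating over $I$, we find
\begin{equation}\label{eq:curv}
\int_I\Gamma_n\,dk\le CL^2,\qquad\int_I|e_n''|\,dk\le CL^2\qquad(n\le n_0).
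\end{equation}
Let $V_t^\Lambda$ be the time average of $2v$ under $h_\Lambda$. Let $V_\infty^\Lambda$ be the diagonal operator with entries $V_{nn}=e_n'$. Averaging multiplies $|V_{mn}|^2$, $m\neq n$, by at most $2/(t|e_m-e_n|)$. Hence
\[
\|\Pi_\Lambda(V_t^\Lambda-V_\infty^\Lambda)\|^2\le\frac4t\sum_{n\le n_0}\Gamma_n .
\]
Since $v\Pi$ and $\Pi_\Lambda v$ have norm at most $\sqrt R$, Lemma~\ref{lem:dec}(ii) gives $\|\Pi_\Lambda(\chi V_t-V_t^\Lambda\chi)\Pi\|\le Ct\eps$ in each fibre. Write $\|X\|_I^2:=\int_I\|X(k)\|^2dk$. For real $f$ as in Lemma~\ref{lem:dec}(iii) and $t\ge1$ we conclude that
\begin{equation}\label{eq:rate}
\big\|\chi f(h)V_t\Pi-V_\infty^\Lambda f(h_\Lambda)\chi\Pi\big\|_I\le C_f\big(L^{3/2}t^{-1/2}+t\eps_L\big).
\end{equation}

\emph{Step 2: Existence of $V_\infty$.} Let $t$ be large. Apply \eqref{eq:rate} on each time interval $[2^it,2^{i+1}t]$, $i\ge0$, with $L=(2^it)^{1/9}$, and sum. Recall that $\chi_L=1$ for $|x|\le cL^{\beta-1}$. For every function $0\le\zeta\le1$ supported in $|x|\le t^{(\beta-1)/10}$ we get
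\begin{equation}\label{eq:cauchy}
\|\zeta f(h)(V_t-V_{t'})\Pi\|_I\le C_f\,t^{-1/3}\qquad(t'\ge t).
\end{equation}
Taking adjoints, we see that $\Pi V_t\psi$ converges for $\psi=1_I(k)f(h)\phi$. By \eqref{eq:syl}, $\|(1-\Pi)V_tf(h)\|\le C_f/t$. As $I,R,f,\phi$ vary, these vectors $\psi$ span a dense subspace of $\Dom(H^{1/2})$. So $V_\infty$ exists on $\Dom(H^{1/2})$. It commutes with $e^{isH}$, hence with the spectral projections of $H$, and with bounded functions of $P_2$.

\emph{Step 3: Injectivity.} Suppose $V_\infty\psi=0$ with $\psi\ne0$. By these commutation properties we may assume that $\psi$ has energies in $[0,R-1]$, and that its fibres vanish for $k\notin I$ and have norm at most $1$. Choose $0\le f\le1$ with $f=1$ on $[0,R-1]$, and put $\xi_L:=f(h_\Lambda)\chi\psi$. Then $\|\xi_L\|\to\|\psi\|$ as $L\to\infty$. Let $t$ be a large power of $L$. Use \eqref{eq:cauchy} with $\zeta=\chi_L$ and $t'\to\infty$, and then \eqref{eq:rate}. This shows that $\|V_\infty^\Lambda\xi_L\|$ decays faster than any power of $L$. With $\sigma:=L^{-4}$ and
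\[
Z:=\{e_n(k):n\le n_0,\ k\in I,\ e_n(k)\le R,\ |e_n'(k)|\le\sigma\}
\]
we therefore have $\|1_{\R\setminus Z}(h_\Lambda)\xi_L\|\to0$.

Let $U$ be the $\sigma^3$-neighbourhood of $Z$. Cut $I$ into $O(\sigma^{-2})$ intervals $I'$ of length at most $\sigma^2$, and consider the pairs $(n,I')$ contributing to $Z$. By \eqref{eq:curv}, $e_n'$ varies by more than $\sigma$ for at most $CL^3/\sigma$ pairs, and for these $|e_n(I')|\le C\sigma^2$. The remaining $O(L\sigma^{-2})$ pairs have $|e_n(I')|\le2\sigma^3$. Hence $|U|\le CL^3\sigma\to0$.

By \eqref{eq:syl} and Lemma~\ref{lem:dec}(ii), $\|1_Z(h_\Lambda)\chi1_{\R\setminus U}(h)\|\le C\eps\sigma^{-3}$. Thus $\|\xi_L\|\le\|1_U(H)\psi\|+o(1)$. This tends to zero by absolute continuity, a contradiction.
\end{proof}

For stationary fluxes we need a different criterion, which does not involve barriers. The \emph{current} of a real eigenfunction $\psi$ of $h$ is $\mathcal J(\psi):=\int v\psi^2$.

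\begin{lemma}[Fibres with current-carrying eigenfunctions]\label{lem:soft}
Suppose that, for almost every $k$, the operator $h(k)$ has a complete set of eigenfunctions, each with non-zero current. Then $H$ has purely absolutely continuous spectrum and is ballistic. Moreover,
\begin{equation}\label{eq:loc}
\lim_{r\to\infty}\sup_{t\in\R}\|1_{\{|x_1|>r\}}e^{-itH}\psi\|=0\qquad\text{for all }\psi\in L^2(\R^2).
\end{equation}
\end{lemma}

\begin{proof}
Consider the triples $(k,E,\psi)$ with $h(k)\psi=E\psi$, $\|\psi\|=1$ and $\mathcal J(\psi)\ne0$. Any two of them satisfy
\[
(E-\tilde E)\jp{\psi,\tilde\psi}=(k-\tilde k)\jp{\psi,(k+\tilde k-2a)\tilde\psi}.
\]
The triples form a separable metric space when identified with $(k,\psi,a\psi)\in\R\times L^2\times L^2$. So they are covered by countably many balls, on each of which $|k-\tilde k|\le C|E-\tilde E|$. If $N$ is a null set, the $k$ for which $h(k)$ has such an eigenvalue in $N$ therefore form a null set. Hence $1_N(H)=0$.

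The eigenvalues are simple, so the mean ergodic theorem gives $V_t\psi\to2\mathcal J(\psi)\psi$ for every normalised eigenfunction of a fibre. The remaining assertions follow by eigenfunction expansion and dominated convergence in $k$.
\end{proof}

\section{Schr\"odinger operators with random unidirectionally constant magnetic fields of mean zero}\label{sec:ran}

A \emph{fractional Brownian motion} of index $\gamma\in\,]0,1[$ is a centred continuous Gaussian process $X$ on $\R$ with $X(0)=0$ and $\EE|X(x)-X(y)|^2=c_0|x-y|^{2\gamma}$ for some $c_0>0$. The index $1/2$ gives Brownian motion.

\begin{definition}[Flux exponent]\label{def:exp}
A random continuous function $a$ has \emph{flux exponent} $\gamma\in\,]0,1[$ if there are $\theta>0$ and a fractional Brownian motion $X$ of index $\gamma$ with the following property. For every large $L$, the processes $a$ and $X$ can be realised on a common probability space so that
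\begin{equation}\label{eq:couple}
\PP\Big(\max_{|x|\le L}|a(x)-X(x)|>L^{\gamma-\theta}\Big)\le L^{-\theta}.
\end{equation}
\end{definition}

We shall use the following consequence of Kolmogorov's criterion and scaling. If $Y$ is a centred continuous Gaussian process with $Y(0)=0$ and $\EE|Y(x)-Y(y)|^2\le s^2|x-y|^{2\kappa}$ on $[-L,L]$, where $\kappa>0$, then
\begin{equation}\label{eq:kolm}
\EE\max_{|x|\le L}|Y(x)|\le C_\kappa\,sL^\kappa .
\end{equation}

\subsection{Absolute continuity in the case of growing flux}

\begin{theorem}[Almost-sure absolute continuity and ballistic transport]\label{thm:main}
Let $a$ have flux exponent $\gamma\in\,]0,1[$. Then almost surely:
\begin{enumerate}
\item[(i)] the spectrum of $H$ is purely absolutely continuous;
\item[(ii)] $H$ is ballistic;
\item[(iii)] $\|1_{\{|x_1|>(\log t)^\vartheta\}}e^{-itH}\psi\|\to0$ as $t\to\infty$, for all $\vartheta>1/(1+\gamma)$ and $\psi\in L^2(\R^2)$.
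\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:spec}
Neither ergodicity nor a support condition is assumed. Suppose that $b$ is ergodic and that the zero field lies in the $L^1_{\rm loc}$-support of its law, as in \cite{LWW}. Then almost surely $a$ has arbitrarily small oscillation on arbitrarily long intervals. Weyl's criterion gives $\sigma(H)=[0,\infty[$, whatever the mean.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:couple} and \eqref{eq:kolm}, $\PP(\max_{|x|\le L}|a|>L)$ decays like a power of $L$. Next let $0<\kappa<\theta$ be small. Outside an event of probability $O(L^{-\kappa})$ we have $|X(\pm L)|\ge3L^{\gamma-\kappa}$, and $X$ differs from $X(\pm L)$ by at most $L^{\gamma-\kappa}$ within distance $L^{1-2\kappa/\gamma}$ of $\pm L$. With \eqref{eq:couple} this gives
\[
\PP\big(S(L)<L^{1+\gamma-\kappa-2\kappa/\gamma}\big)\le CL^{-\kappa}.
\]
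Apply the Borel--Cantelli lemma along $L=2^n$ and use the monotonicity of $S$. It follows that almost surely $a$ has barriers of every exponent $\beta\in\,]1,1+\gamma[$. By Proposition~\ref{prop:app} in the Appendix, $a$ almost surely has summits. Theorems~\ref{thm:ac} and~\ref{thm:dyn} now apply.
\end{proof}

\subsection{Absolute continuity in the case of stationary flux}

\begin{theorem}[Gaussian and Poissonian fields with stationary flux]\label{thm:stat}
Let $b$ be one of the following.
\begin{enumerate}
\item[(G)] A centred stationary Gaussian process whose covariance function $c\not\equiv0$ is continuous, decays exponentially and has integral zero.
\item[(P)] The sum $\sum_ju(\cdot-y_j)$ over the points of a homogeneous Poisson process, where $0\ne u\in L^1(\R)$ is real, has compact support and has integral zero.
\end{enumerate}
Then almost surely $H$ has purely absolutely continuous spectrum, is ballistic and satisfies \eqref{eq:loc}.
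\end{theorem}

\begin{remark}
Point spectrum in the fibres is obtained by spectral averaging, in the tradition of \cite{SW,How}. Averaging over the distances between Poissonian impurities is due to Stolz and Buschmann \cite{Sto,BSt}. The additional task is to show that no eigenfunction has zero current.
\end{remark}

In both cases $b=\alpha'$ for a continuous ergodic process $\alpha$ with finite moments of all orders. In case (G), the spectral density $\rho$ of $b$ is even and real-analytic with $\rho(0)=0$. We take for $\alpha$ the Gaussian process with spectral density $\rho(q)/q^2$. In case (P), $\alpha=\sum_jU(\cdot-y_j)$, where $U$ is the compactly supported primitive of $u$. By a gauge transformation we may use $a=\alpha$. By Fubini's theorem and Lemma~\ref{lem:soft}, it suffices to fix $k\ne0$ and to prove that almost surely $h$ has a complete set of eigenfunctions with non-zero currents. The exceptional sets below are built from projections of Borel sets, so they are measurable for the completed measures.

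We use the following facts on one-dimensional operators; see \cite{CL}. The spectral measure is carried by the energies with a polynomially bounded solution. The singular spectrum is simple. For an ergodic potential, a fixed energy is almost surely not an eigenvalue. Finally, by Kotani's theorem \cite{Kot,Kir}, the Lyapunov exponent is positive almost everywhere if the potential is non-deterministic or if there is no absolutely continuous spectrum.

In case (P) the potential is non-deterministic, because it has a finite range of dependence. In case (G) the restriction of $\alpha$ to any compact interval has full support among the continuous functions. By ergodicity, $v^2$ is then arbitrarily large on arbitrarily long intervals in both half-lines. This excludes absolutely continuous spectrum \cite{SS}. In both cases Oseledets' theorem yields:
\begin{equation}\label{eq:ose}
\parbox{0.82\textwidth}{almost surely, for almost every $E$, there are real solutions $\psi_\pm\ne0$ of $h\psi=E\psi$ which decay exponentially at $\pm\infty$, together with their derivatives.}
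\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stat} in case \textup{(P)}]
Let $U$ be supported in $[-r,r]$. Call the components of $\bigcup_j[y_j-r,y_j+r]$ clusters, and the intervals between them gaps. The lengths of the gaps contained in $]0,\infty[$ are independent exponential variables, independent of the shapes of the clusters. Take the first one-point cluster lying between two such gaps. Condition on everything except their lengths, $s$ on the left and $t$ on the right.

In a gap, solutions obey $-\psi''=\lambda\psi$ with $\lambda:=E-k^2$, so $(\psi')^2+\lambda\psi^2$ is constant. Its values $q_1(\psi)$ and $q_2(\psi)$ in the left and right gap are quadratic forms on the two-dimensional space of solutions across the cluster. Their resultant is a non-random entire function of $E$. For $\lambda>0$ it vanishes only if the potential $(k-U)^2-k^2\not\equiv0$ is reflectionless at $\lambda$. This cannot happen for all $\lambda>0$, because a compactly supported reflectionless potential is a multi-soliton \cite{DT}, hence real-analytic, hence zero. So the zeros of the resultant, together with $k^2$, form a non-random discrete set $\Theta$. Almost surely $\Theta$ contains no eigenvalue.

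\emph{Step 1: Averaging.} For $\im z>0$ let $\psi_\pm$ be the Weyl solutions, with $\psi_-$ normalised at the left end of the left gap. Evaluate $\psi_-$ and $m_\pm:=\pm\psi_\pm'/\psi_\pm$ at the right end of this gap, and put $\lambda=z-k^2$ and $F:=m_-+m_+$. The diagonal entries of the Weyl matrix are $M_{11}=-1/F$ and $M_{22}=m_-m_+/F$. Since $\partial_sm_-=m_-^2+\lambda$,
\[
M_{22}+\lambda M_{11}=-\partial_s\log(\psi_-F).
\]
We have $0<\arg F<\pi$. On a bounded $s$-interval the change of $\arg\psi_-$ is bounded, uniformly for bounded $z$. Indeed, $\re\psi_-$ solves a real fourth-order equation with bounded constant coefficients, and so has boundedly many sign changes. By Stieltjes inversion, the signed measure associated with $\int_{s_1}^{s_2}(M_{22}+\lambda M_{11})\,ds$ is absolutely continuous.

Let $N$ be a null set. On $N$, the measure associated with $M_{22}+\lambda M_{11}$ is $q_1(\psi_E)\mu(dE)$, where $\mu$ is the spectral measure and $\psi_E$ the generalised eigenfunction. Let $s_1,s_2$ vary, and intersect $N$ with rational intervals. We conclude that
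\begin{equation}\label{eq:avP}
q_1(\psi_E)=0\quad\text{for $\mu$-almost all } E\in N,\text{ for almost every } s.
\end{equation}
The same holds for $q_2$ and $t$.

Let $N_0$ be the set of energies at which the solutions in \eqref{eq:ose} do not exist, or at which $q_1(\psi_-)q_2(\psi_+)=0$. It does not depend on $s$ and $t$. It is a null set. Indeed, $m_-^2+\lambda$ is of bounded type in the upper half-plane and has positive boundary values for almost all $E>k^2$, so its boundary values are non-zero almost everywhere; the right gap is analogous. By \eqref{eq:avP} and its counterpart, $\mu(N_0\setminus\Theta)=0$ for almost all $(s,t)$. Outside $N_0$ every polynomially bounded solution decays exponentially. Hence almost surely the eigenfunctions are complete, and all eigenvalues lie outside $N_0\cup\Theta$.

\emph{Step 2: Currents.} Fix $E\notin N_0\cup\Theta$, and suppose that $E$ has an eigenfunction $\psi$ for some pair $(s,t)$. Across the cluster consider the solutions $\psi_\tau:=\psi+\tau\tilde\psi$, where the solution $\tilde\psi$ has Wronskian $1$ with $\psi$. The polynomials $q_i(\tau):=q_i(\psi_\tau)$ have degree at most two. They satisfy $q_i(0)\neq0$ and $2q_iq_i''-(q_i')^2=4\lambda$.

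In gap $i$, the angle $\arg(\psi_\tau'+i\psi_\tau)$ has $x$-derivative $q_i/(\psi_\tau^2+(\psi_\tau')^2)$ and $\tau$-derivative $\pm1/(\psi_\tau^2+(\psi_\tau')^2)$. The eigenvalue condition prescribes this angle at the two outer ends of the gaps. So the nearby pairs for which $E$ is an eigenvalue form an analytic curve $(s(\tau),t(\tau))$, with
\[
s'=\pm1/q_1,\qquad t'=\mp1/q_2 .
\]
Along this curve, the two outer half-lines contribute constant multiples of $q_1$ and $q_2$ to the current. The cluster contributes a polynomial of degree at most two. In the gaps, $v=k$ and $2\lambda\psi_\tau^2=q_i-(\psi_\tau\psi_\tau')'$, and the boundary terms are again such polynomials. Thus, up to a polynomial of degree at most two, the current is $\frac k{2\lambda}(q_1s+q_2t)$. Its third derivative with respect to $\tau$ is
\[
\pm2k\,(q_1^{-2}-q_2^{-2}).
\]
This does not vanish identically, since $E\notin\Theta$. So the pairs $(s,t)$ for which $E$ is an eigenvalue with zero current are isolated, and hence countable.

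By Fubini's theorem, for almost every $t$, the energies outside $N_0\cup\Theta$ which are such eigenvalues for some $s$ form a null set $N$. On this set $q_1(\psi_E)\ne0$. By \eqref{eq:avP}, $N$ contains no eigenvalue for almost every $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat} in case \textup{(G)}]
Let $\Theta$ now be the discrete set of real zeros of $\rho$. Let $\mathcal W$ be the space of real functions whose Fourier transforms lie in $C_0^\infty(\R\setminus\Theta)$. Fix a countable subset $\mathcal W_0$ which is dense in the Schwartz topology. By the Cameron--Martin theorem, the law of $v$ is quasi-invariant under translations by $\mathcal W$. An event therefore has probability zero if, for almost every $v$, it contains $v+\sum_{i\le d}g_iw_i$ only for a null set of $g\in\R^d$. Here $w_1,\dots,w_d\in\mathcal W$ are fixed. Almost surely $|v(x)|\le C\jp x$. Let $\mathcal R$ be the Fr\'echet space of all $u$ with $\jp x^pu\in L^2(\R)$ for every $p$.

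\emph{Step 1: Tame energies.} Call $E$ \emph{tame} for $v$ if the solutions in \eqref{eq:ose} exist and are linearly independent, and if the Green operator $\mathcal G$ built from them maps $\mathcal R$ continuously into itself. We claim that almost every $E>0$ is tame.

The kernel $\mathcal G(n,m)$ is the boundary value of the resolvent kernel. Since $(h+1)^{-1}(x,x)\le1/2$, the weak-type bound for Borel transforms gives $|\{E\in[0,R]:|\mathcal G(n,m)|>t\}|\le C_R/t$, uniformly in $n,m\in\mathbb Z$. Also, the Dirichlet restriction of $h$ to $[n,n+1]$ has boundedly many eigenvalues below $R+1$. By the Borel--Cantelli lemma, for almost every $E$,
\[
|\mathcal G(n,m)|\le C\jp n^2\jp m^2,\qquad\dist(E,\sigma(h_{[n,n+1]}))\ge c\jp n^{-2}.
\]
By the second bound, solutions of $(h-E)u=f$ on $[n,n+1]$ satisfy
\[
\|u\|\le C\jp n^4\big(|u(n)|+|u(n+1)|+\|f\|\big),
\]
as one sees by subtracting the linear interpolant. Write $1_n:=1_{[n,n+1]}$. Applying this estimate in both variables, we get $\|1_n\mathcal G1_m\|\le C\jp n^6\jp m^6$. On the other hand $|\psi_\pm(x)|\le e^{C\jp x^2}$. Together with \eqref{eq:ose} this gives $\|1_n\mathcal G1_m\|\le Ce^{-c|n|}$ for $|n|\ge C'\jp m^2$. The two bounds prove the claim.

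Call an eigenfunction $\psi$ of $h$, and its eigenvalue, \emph{regular} if $\psi\in\mathcal R$ and if, in case $\mathcal J(\psi)=0$, there is a real $\eta\in\mathcal R$ with
\begin{equation}\label{eq:eta}
(h-E)\eta=-2v\psi .
\end{equation}
Let $E$ be tame for $v$, let $w\in\mathcal W$, and put $W:=(v+w)^2-v^2$. Then $\mathcal GW$ maps polynomially bounded functions into $\mathcal R$, and it is compact on $L^2$. Let $\psi\ne0$ be a real polynomially bounded solution of $(h+W)\psi=E\psi$. Then $\psi+\mathcal GW\psi$ solves the unperturbed equation and has zero Wronskian with both $\psi_\pm$. Hence $\psi=-\mathcal GW\psi\in\mathcal R$. The cokernel of $1+\mathcal GW$ is spanned by $W\psi$, and $\jp{W\psi,\mathcal Gf}=-\jp{\psi,f}$. So $(h+W-E)\eta=f$ is solvable in $\mathcal R$ for every $f\in\mathcal R$ orthogonal to $\psi$. In particular, $\psi$ is a regular eigenfunction for $v+w$.

\emph{Step 2: Averaging.} Let $v_g:=v+gw$, with associated operator $h_g$, and let $r_g:=(h_g+1)^{-1}$. The derivative $\partial_gr_g=-2r_gwv_gr_g$ is continuous in trace norm. The Birman--Solomyak formula \cite{BSo} identifies the signed measure $\int_{g_1}^{g_2}\tr(\partial_gr_g\,1_{(\cdot)}(r_g))\,dg$ with the spectral shift function of $(r_{g_2},r_{g_1})$ times Lebesgue measure. Let $N$ be a null set. As for \eqref{eq:avP}, it follows that for almost every $g$
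\begin{equation}\label{eq:avG}
\tr\big(wv_g1_\Delta(h_g)\big)=0\qquad\text{for all bounded Borel sets }\Delta\subseteq N.
\end{equation}

Let $\varrho(x)$ be the diagonal of the kernel of the spectral projection of $h$ for the set $[0,R]$ with the regular eigenvalues removed. Take for $N$ the positive energies which are not tame. Step~1, \eqref{eq:avG} and quasi-invariance show that almost surely $\int wv\varrho=0$ for all $w\in\mathcal W_0$. Testing the eigenvalue equation with a cut-off, and using the local trace bound from Lemma~\ref{lem:dec}, we have
\[
\int_n^{n+1}(1+v^2)\varrho\le C\int_{n-1}^{n+2}\varrho\le C'.
\]
So $v\varrho$ is uniformly locally integrable, and its Fourier transform is supported in $\Theta$. Its convolution with any function having Fourier transform in $C_0^\infty$ is therefore a trigonometric polynomial.

By the maximum principle used for \eqref{eq:agmon}, $\varrho$ is exponentially small deep inside intervals on which $v^2\ge R+1$. Thus the trigonometric polynomial is arbitrarily small on arbitrarily long intervals, and so it vanishes. Hence $v\varrho=0$. Since non-zero solutions do not vanish on intervals, the projection is zero. So almost surely the regular eigenfunctions are complete.

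\emph{Step 3: Currents.} Let $\psi$ be regular with $\mathcal J(\psi)=0$. We claim that the integrable functions
\[
\Phi_1:=v\psi^2,\qquad\Phi_2:=\psi^2+2v\psi\eta
\]
are linearly independent. Otherwise, after adding a multiple of $\psi$ to $\eta$, we would have $\psi=-2v\eta$. Then \eqref{eq:eta} reads $-\eta''=(E+3v^2)\eta$. As $E>0$, the zeros of $\eta$ are unbounded in both directions, and they are all zeros of $\psi$. Take consecutive zeros of $\psi$ between which $v\not\equiv0$. Since $-\psi''=(E-v^2)\psi$, Sturm's comparison theorem puts a zero of $\eta$ strictly between them. This is a contradiction.

An integrable function orthogonal to $\mathcal W_0$ vanishes. So there are $w_1,w_2\in\mathcal W_0$ with
\begin{equation}\label{eq:det}
\det\Big(\int w_i\Phi_l\Big)_{i,l=1,2}\ne0 .
\end{equation}
Fix $w_1,w_2$, and now put $v_g:=v+g_1w_1+g_2w_2$ for $g\in\R^2$. Call $(g,E)$ \emph{bad} if $E$ is a regular eigenvalue of $h_g$ with zero current which satisfies \eqref{eq:det}. It remains to show that almost no $g$ belongs to a bad pair.

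Let $E$ be tame for $v$. Let $(g,E)$ and $(\tilde g,E)$ be bad, with $g$ fixed and $d:=|\tilde g-g|$ small, and put $w:=v_{\tilde g}-v_g$. The operator $1+\mathcal GW$ belonging to $g$ is bounded below on the orthogonal complement of its kernel. Hence the eigenfunctions can be normalised so that $\tilde\psi-\psi=O(d)$ in $L^2$, and then also in $\mathcal R$. Pair the equation $(h_g-E)\tilde\psi=-(2v_gw+w^2)\tilde\psi$ with $\psi$ and with $\eta$. This gives
\[
\int w\Phi_1=O(d^2),\qquad\int v_g\psi\tilde\psi=\int wv_g\psi\eta+O(d^2).
\]
Inserting the second relation into $0=\int(v_g+w)\tilde\psi^2$ gives $\int w\Phi_2=O(d^2)$. By \eqref{eq:det} we get $d=O(d^2)$, so $d=0$. Thus for tame $E$ the bad $g$ are isolated, and hence countable.

By Fubini's theorem, for almost every $g_2$, the energies which are bad for some $g_1$ form a null set. By \eqref{eq:avG}, for almost every $g$, each bad pair $(g,E)$ has $\int w_1\Phi_1=0$. By symmetry it also has $\int w_2\Phi_1=0$. This contradicts \eqref{eq:det}.
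\end{proof}

\subsection{Examples}

The flux of white noise, or of fractional Gaussian noise, is $X$ itself, so Theorem~\ref{thm:main} applies. For Gaussian fields with a continuous covariance, only the low frequencies matter.

\begin{corollary}[Gaussian fields]\label{cor:gauss}
Let $b$ be a centred stationary Gaussian process with continuous covariance function $c$. Suppose that near $q=0$ its spectral measure has a density $\rho_0|q|^{1-2\gamma}(1+O(|q|^\kappa))$, where $\rho_0,\kappa>0$ and $0<\gamma<1$. Then Theorem~\ref{thm:main} applies with exponent $\gamma$. In particular, it applies with $\gamma=1/2$ if $\int\jp x^\kappa|c(x)|\,dx<\infty$ and $\int c\ne0$.
\end{corollary}

\begin{proof}
We may assume $\kappa<\gamma$. Choose $X$ so that $X'$ has spectral density $\rho_0|q|^{1-2\gamma}$. In the spectral representations of $a$ and $X$, use the same white noise near $q=0$. An increment of $a-X$ over a distance $x$ then has variance at most
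\[
C\int_{|q|\le1}\min\{1,q^2x^2\}|q|^{-1-2\gamma+2\kappa}dq+C\min\{1,|x|^{2\gamma}\}\le C|x|^{2(\gamma-\kappa)} .
\]
Now \eqref{eq:kolm} and Markov's inequality give \eqref{eq:couple}.
\end{proof}

\begin{corollary}[Impurities of both signs]\label{cor:alloy}
Let $b=\sum_jg_ju(\cdot-y_j)$, where the $y_j$ are the integers or the points of a homogeneous Poisson process. Let the $g_j$ be independent and identically distributed, and independent of the points. Suppose that, for some $p>2$ and $\kappa>0$,
\[
\EE g_0=0,\qquad0<\EE|g_0|^p<\infty,\qquad\int\jp x^\kappa|u(x)|\,dx<\infty,\qquad\int u\ne0 .
\]
Then Theorem~\ref{thm:main} applies with $\gamma=1/2$.
\end{corollary}

This includes the field which takes the values $\pm1$ independently and with equal probability on consecutive unit intervals. That field violates both the mean condition and the support condition of \cite{LWW}.

\begin{proof}
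Let $Z$ be the step function with jumps $g_j$ at $y_j$ and $Z(0)=0$. Then
\[
a(x)=\int u(y)\big(Z(x-y)-Z(-y)\big)\,dy .
\]
By the inequalities of Doob and Rosenthal, the oscillation of $Z$ on an interval of length $\ell\ge1$ has $L^p(\PP)$-norm at most $C\sqrt\ell$. Split the integral at $|y|=\sqrt L$. For the inner part, cover $[-2L,2L]$ by $O(\sqrt L)$ intervals of length $\sqrt L$. This yields
\[
\EE\sup_{|x|\le L}\Big|a(x)-Z(x)\int u\Big|\le CL^{1/4+1/(2p)}+CL^{1/2-\kappa/2}.
\]
The unit increments of $Z$ are independent and identically distributed. By \cite{KMT,Sak}, $Z$ can be coupled to a Brownian motion so that the probability of a deviation larger than $t$ at some integer $|n|\le L$ is at most $CLt^{-p}$. The oscillations between consecutive integers obey the same bound. This gives \eqref{eq:couple}.
\end{proof}

\begin{corollary}[Short-range fields of arbitrary mean]\label{cor:any}
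Let $b$ be a stationary Gaussian process with a continuous, exponentially decaying covariance function $c\not\equiv0$. Alternatively, let $b=\sum_ju(\cdot-y_j)$ be a Poissonian field with a real, compactly supported profile $0\ne u\in L^1(\R)$. Then, whatever the mean of $b$, almost surely $H$ is ballistic and has purely absolutely continuous spectrum $[0,\infty[$.
\end{corollary}

\begin{proof}
For non-zero mean this is contained in \cite[Thm.~2.13, Cors.~3.13 and 3.18]{LWW}. At mean zero, use Corollary~\ref{cor:gauss} if $b$ is Gaussian with $\int c\ne0$, and Theorem~\ref{thm:stat} otherwise. The spectrum is identified by Remark~\ref{rem:spec}. Its support condition is obvious in the Poissonian case. In the Gaussian case it follows from \cite[Prop.~A.1]{LWW}, which gives full support and is unaffected by adding a constant to $b$.
\end{proof}

\appendix
\section{On the summits of fractional Brownian paths}

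\begin{proposition}[Existence of summits]\label{prop:app}
If $a$ has flux exponent $\gamma\in\,]0,1[$, then $a$ has summits almost surely.
\end{proposition}

We first bound the probability of a summit at one scale by moving the origin to a point near the maximum of the path. Stationarity of increments is used in a similar way by Molchan \cite{Mol}. We then examine many nearly independent scales.

\begin{proof}
\emph{Step 1: One scale.} For $s,\mu>0$ let $\mathcal S_0$ be the set of $Y\in C([-3,3])$ such that
\[
Y\le s,\qquad Y(x)\le-1\ \text{ for }2\le|x|\le3,\qquad|\{Y>-7s\}|\le\mu .
\]
We claim that there are pairs $(s,\mu)$, with $s$ arbitrarily small and $cs^{2/\gamma}\le\mu\le2$, such that
\begin{equation}\label{eq:one}
\PP(X\in\mathcal S_0)\ge2\mu s^{1/8}.
\end{equation}

Let $\mathcal E$ be the event that $X\le-2$ for $1\le|x|\le4$ and that $X$ is $\gamma/2$-H\"older on $[-4,4]$ with constant $C_0$. The law of $X$ has full support among the continuous functions vanishing at $0$. So $\PP(\mathcal E)>0$ for large $C_0$. On $\mathcal E$ let $M:=\max_{[-4,4]}X\ge0$. For $s\le1$ put
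\[
\Sigma(s):=\{y\in[-4,4]:X(y)\ge M-s\}\subseteq[-1,1].
\]
Then $cs^{2/\gamma}\le|\Sigma(s)|\le2$. Hence there is a constant $C_1$ such that, for every $n\ge1$, some $s=8^{-i}$ with $n<i\le2n$ satisfies $|\Sigma(8s)|\le C_1|\Sigma(s)|$. Let $\mu$ be the power of $2$ with $\mu/2<|\Sigma(8s)|\le\mu$.

The pair $(s,\mu)$ takes $O(n^2)$ values. So for one non-random pair, the event that $\mathcal E$ holds and $|\Sigma(8s)|\le\mu\le2C_1|\Sigma(s)|$ has probability at least $cn^{-2}$. On this event $X(y+\cdot)-X(y)\in\mathcal S_0$ for every $y\in\Sigma(s)$. For fixed $y$ this shifted process has the law of $X$. Integration over $y\in[-1,1]$ gives $\PP(X\in\mathcal S_0)\ge c\mu n^{-2}$, which implies \eqref{eq:one} for large $n$.

\emph{Step 2: Many scales.} Take such a pair with $s$ small. Let $\mathcal S_i$ be the set of functions within uniform distance $is$ of $\mathcal S_0$. With a constant $r$ to be chosen, define $L,N,\lambda,\ell_j$ by
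\[
\log L=\mu^{-1}s^{-1/2},\quad N=\lfloor s^{1/8}\log L\rfloor,\quad\lambda=s^{-r},\quad\ell_j=L\lambda^{-2j}\quad(1\le j\le N).
\]
As $s\to0$ we have $L\to\infty$, $s\ge(2\log L)^{-2}$ and $\ell_N\ge L^{1-o(1)}$.

The process $Y_j:=\ell_j^{-\gamma}X(\ell_j\,\cdot)$ has the law of $X$. Let $\tilde Y_j$ be the part of its spectral representation with frequencies $\lambda^{-1}\le|q|<\lambda$. These parts come from disjoint frequency bands of $X$, so they are independent. An increment of $Y_j-\tilde Y_j$ over a distance $|x|\le6$ has variance at most
\[
C\int_{|q|\notin[1/\lambda,\lambda[}\min\{1,q^2x^2\}|q|^{-1-2\gamma}dq\le C\big(\lambda^{-2(1-\gamma)}+\lambda^{-\gamma}\big)|x|^\gamma .
\]
By \eqref{eq:kolm} and $\mu\ge cs^{2/\gamma}$, we can fix $r$ so that $\PP(\max_{[-3,3]}|Y_j-\tilde Y_j|>s)\le\mu s$ for small $s$. Then \eqref{eq:one} gives $\PP(\tilde Y_j\in\mathcal S_1)\ge\mu s^{1/8}$. Now $N\mu s^{1/8}\to\infty$ and $N\mu s\to0$. So, with probability tending to $1$, some $Y_j$ lies in $\mathcal S_2$.

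For small $s$ we have $3\ell_j\le L$ and $L^{\gamma-\theta}\le s\ell_j^\gamma$ for all $j\le N$. By \eqref{eq:couple}, with probability tending to $1$, there is a $j$ such that $\ell_j^{-\gamma}a(\ell_j\,\cdot)\in\mathcal S_3$. For this $j$ put $L':=3\ell_j$ and $A:=4s\ell_j^\gamma$. Then $a\le A$ on $[-L',L']$, and
\[
m:=|\{x\in[-L',L']:a(x)>-A\}|\le\mu\ell_j,\qquad S(L')\ge\tfrac12\ell_j^{1+\gamma}.
\]
Consequently
\[
\frac{Am\log L'}{S(L')}\le8s\mu\log L=8s^{1/2}.
\]
Both $L'$ and $A$ tend to infinity as $s\to0$. If the probabilities of a sequence of events tend to $1$, then almost surely infinitely many of them occur. This proves \eqref{eq:summit}.
\end{proof}

\end{document}
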